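# A short proof of the $C^1$ weak Palis conjecture for nonsingular flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and Zheng proved that every nonsingular $C^1$ vector field can be $C^1$ approximated by one that is Morse–Smale or has a horseshoe. We give a simpler proof, which uses a proper subset of the results they quote. The main new step is that a small push along the center direction turns a one-sided barrier into a shadowing property. A single $\omega$-limit set then gives a contradiction. This removes the analysis of periodic center segments and the perturbation at twisted returns. All orbits in the proof are constructed by one contraction lemma.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of any dimension, and let $\mathcal X^1(M)$ be the space of $C^1$ vector fields on $M$. A field is *Morse–Smale* if its nonwandering set consists of finitely many hyperbolic singularities and periodic orbits whose invariant manifolds meet transversely. It *has a horseshoe* if some hyperbolic periodic orbit has a transverse homoclinic orbit. Let $\mathcal{HS}$ be the set of fields with a horseshoe.

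**Theorem 1.** *Every nonsingular $X\in\mathcal X^1(M)$ is a $C^1$ limit of vector fields that are Morse–Smale or have a horseshoe.*

### Previous results

The analogous statement for diffeomorphisms was conjectured by Palis. It was proved by Pujals and Sambarino [PS] on surfaces, by Bonatti, Gan and Wen [BGW] in dimension three, and by Crovisier [C2] in all dimensions. Theorem 1 is due to Xiao and Zheng [XZ], who adapted Crovisier's proof. Gan and Yang [GY] proved the conjecture for three-dimensional flows with singularities. See [GYZ] for progress on singular flows in higher dimensions.

The proof in [XZ] is the only proof of Theorem 1 that I know. It has three stages.

1. A partially hyperbolic minimal set is found. This uses Wen's theorem on systems away from tangencies, minimally nonhyperbolic sets, hyperbolicity of nonsingular star flows, and Liao's selecting lemma.
2. A central model is built from plaque families. It has a chain recurrent segment or a trapping strip. The first case is settled by genericity and strong invariant manifolds.
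3. In the trapping case, one analyzes the center segments of nearby periodic orbits and obtains stable manifolds of uniform size. Homoclinic orbits are constructed separately for nonorientable and orientable centers. The orientable case needs a study of closest returns in "twisted position" and a local $C^1$ perturbation.

The twisted case goes back to [BGW], and it is still present in the later account [C3, §9.10].

### What is new

The theorem is not new. The proof is simpler in three ways.

- **Stage 3 is replaced by a short argument (§7).** A barrier on one side of the center gives shadowing for a nearby generic field. The missing second barrier comes from symmetry or from the perturbation $X+tZ$, where $Z$ points along the center. We then shadow one pseudo-orbit and examine its $\omega$-limit set. No homoclinic intersection has to be constructed.
- **Stage 1 is reduced to Wen's theorem and an argument about record times of Birkhoff sums (§4).** Star flows, minimally nonhyperbolic sets and heterodimensional cycles do not appear. Liao's lemmas are not quoted.
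- **One contraction lemma (§3)** replaces the shadowing lemmas, the plaque family theorem and the strong invariant manifolds.

Several ideas are borrowed. The contraction lemma is Perron's method. Section 4 is a direct version, for minimal sets, of Liao's selection of quasi-hyperbolic strings (see [W3]), with weights as in Gan [G]. The dichotomy of §5 and the strategy of §6 are Crovisier's [C2], and we prove both. Pushing along an oriented center was used for closing lemmas by Gan and Shi [GS] and by Shi and Wang [SW]. To my knowledge, its use to eliminate the twisted case is new.

## 2. Quoted results and a reduction

Let $\varphi_t$ be the flow of $X$, and $\varphi^Y_t$ the flow of another field $Y$. At a regular point put $N_x=X(x)^\perp$, and let $\pi$ be the orthogonal projection to $N$. The linear Poincaré flow is $\psi_t=\pi\circ D\varphi_t|N$.

An invariant splitting $N=E\oplus F$ over an invariant set is *$T_0$-dominated* if
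$$\|\psi_t|E_x\|\,\|(\psi_t|F_x)^{-1}\|\le \tfrac12\qquad\text{for all }x\text{ and all }t\ge T_0 .$$
A bundle $E$ is *contracted* if $\sup_x\|\psi_t|E_x\|\to0$ exponentially as $t\to+\infty$. It is *expanded* if it is contracted for $-X$. Bundles may be zero, and conditions on a zero bundle are void.

A compact invariant set is *chain transitive* if, for every $\varepsilon>0$, any two of its points are joined by an $\varepsilon$-chain (pseudo-orbit) inside it. We use the following elementary facts.

- Minimal sets and $\omega$-limit sets are chain transitive. So are Hausdorff limits of periodic $\varepsilon$-chains as $\varepsilon\to0$.
- A $T_0$-dominated splitting with constant dimensions extends to a continuous $T_0$-dominated splitting on the closure, if the closure has no singularity.
- The time-$T$ map of a minimal flow on a compact metric space is minimal for all but countably many $T$.

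We quote two general results, both also used in [XZ]. They were first proved for diffeomorphisms, and we use their standard versions for flows.

**(G) Generic properties** (Kupka–Smale; Bonatti–Crovisier [BC]; Crovisier [C1]; for flows see [GYZ, Lemma 3.12]). *There is a residual set $\mathcal G\subset\mathcal X^1(M)$ such that for every $X\in\mathcal G$:*

1. *$X$ is Kupka–Smale;*
2. *the chain recurrence class of a periodic orbit is its homoclinic class;*
3. *every chain transitive set other than a singularity is a Hausdorff limit of periodic orbits.*

**(W) Wen's theorem** ([W1, W2]; for flows see [GY, §2]). *Suppose $X$ is not a $C^1$ limit of fields with a homoclinic tangency. Then there are $T_0,C,\chi>0$ such that every periodic orbit $O$ of sufficiently large period has an invariant splitting $N_O=E^s\oplus E^c\oplus E^u$ with these properties:*

- *$\dim E^c\le1$, and both $E^s\oplus(E^c\oplus E^u)$ and $(E^s\oplus E^c)\oplus E^u$ are $T_0$-dominated;*
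- *for $p\in O$ and $k=\lfloor \operatorname{per}(O)/T_0\rfloor$,*
$$\prod_{j=0}^{k-1}\|\psi_{T_0}|E^s_{\varphi_{jT_0}p}\|\le Ce^{-\chi k},\qquad \prod_{j=0}^{k-1}\|\psi_{-T_0}|E^u_{\varphi_{-jT_0}p}\|\le Ce^{-\chi k}.$$

(In the formulation recalled in [XZ], one of the two products is only said to be bounded when $E^c=0$. That formulation implies the one above: apply it to the nearby fields, given by Franks' lemma, whose linear Poincaré flow along $O$ is $e^{\pm\varepsilon t}\psi_t$.)

Put $\mathcal R=\mathcal G\setminus\overline{\mathcal{HS}}$. A homoclinic tangency can be perturbed to a transverse homoclinic orbit, so (W) applies to every field in $\mathcal R$. By (G2), every field in $\mathcal R$ satisfies
$$\textit{each periodic orbit is a whole chain recurrence class.}\tag{$*$}$$

We will prove the following statement.

**Theorem 2.** *If $X\in\mathcal R$, every minimal set of $X$ is a singularity or a periodic orbit.*

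*Proof of Theorem 1 from Theorem 2.* Nonsingular fields form an open set, and $\mathcal R$ is dense in the complement of $\overline{\mathcal{HS}}$. So it suffices to show that a nonsingular $X\in\mathcal R$ is Morse–Smale.

Each chain recurrence class contains a minimal set. By Theorem 2 and $(*)$, each class is a periodic orbit. Suppose there are infinitely many. Then a sequence of distinct periodic orbits converges to a chain transitive set, hence to a periodic orbit. This is impossible, because a hyperbolic periodic orbit is the maximal invariant set in one of its neighborhoods.

Thus the chain recurrent set consists of finitely many periodic orbits. Since $X$ is Kupka–Smale, it is Morse–Smale. ∎

**For the rest of the paper, $X\in\mathcal R$ and $K$ is a minimal set that is neither a singularity nor a periodic orbit.** We seek a contradiction.

## 3. Sequences of Poincaré maps

Suppose we are given $T\ge2$, a number $\theta>0$, and a continuous invariant splitting of $N_K$. Put $f=\varphi_T$. For $v\in N_K$, let $|v|$ be the largest of the Riemannian norms of its components. The *section at $x\in K$* is the image under $\exp_x$ of a small ball of fixed radius in $N_x$.

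Let $x,y\in K$ with $y$ near $fx$, and let $Y$ be near $X$. Follow the flow of $Y$ for a time near $T$, from the section at $x$ to the section at $y$. In exponential coordinates this gives a map $P^Y_{x,y}$ from a neighborhood of $0\in N_x$ to $N_y$. It depends continuously on $(Y,x,y)$ in the $C^1$ topology. Also $P^X_{x,fx}(0)=0$ and $DP^X_{x,fx}(0)=\psi_T$.

Choose linear identifications $N_{fx}\to N_y$ that map each summand isometrically onto the corresponding summand, vary continuously, and equal the identity when $y=fx$. Let $A_{x,y}$ be $\psi_T$ followed by this identification.

By compactness there is $r>0$ with the following property. Whenever $\|Y-X\|_{C^1}\le r$ and $d(fx,y)\le r$, the map $P^Y_{x,y}$ is defined on $\{|v|\le r\}$, its transit times lie in $[T-1,T+1]$, and $P^Y_{x,y}-A_{x,y}$ is $\theta$-Lipschitz on this ball. We consider only such $Y,x,y$.

Extend $P^Y_{x,y}-A_{x,y}$ from this ball to $N_x$ by composing it with the componentwise nearest-point projection onto the ball. From now on $P^Y_{x,y}$ denotes the extended map. Thus $P^Y_{x,y}-A_{x,y}$ is bounded and $\theta$-Lipschitz on all of $N_x$.

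A *$\sigma$-itinerary* is a sequence $\mathbf x=(x_n)_{n\in\mathbb Z}$ in $K$ with $d(fx_n,x_{n+1})\le\sigma$. An *itinerary* is an $r$-itinerary. Write $P_n=P^Y_{x_n,x_{n+1}}$ and $A_n=A_{x_n,x_{n+1}}$. A *$Y$-solution* over $\mathbf x$ is a sequence $v_n\in N_{x_n}$ with $v_{n+1}=P_n(v_n)$. It is *small* if $|v_n|\le r$ for all $n$, and its *points* are then the $\exp_{x_n}v_n$. We also use these terms for one-sided sequences.

Three facts follow from the definitions and compactness.

- **(S1)** The points of a small solution lie on one $Y$-orbit, separated by times in $[T-1,T+1]$.
- **(S2)** Shift an itinerary and a small solution by times tending to $+\infty$. A subsequence converges coordinatewise to an itinerary and a small solution. The points of the limit lie in the $\omega$-limit set of the original orbit. The same holds with $-\infty$ and the $\alpha$-limit set.
- **(S3)** There is $\rho>0$ with the following property. Suppose $z_{n+1}=\varphi_{t_n}z_n$ with $|t_n-T|\le\rho$, and $y_n\in K$ satisfy $d(z_n,y_n)\le\rho$. Then $(y_n)$ is an itinerary. Sliding each $z_n$ slightly along its orbit to the section at $y_n$ gives an $X$-solution with $|v_n|\le r/2$.

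Let $0<\lambda<1$ and let $w_n>0$ be weights. Call a summand $E$ *forward contracted at $n$* if $\|A_n|E\|\le\lambda w_{n+1}/w_n$. Call it *backward contracted at $n$* if $\|(A_n|E)^{-1}\|\le\lambda w_n/w_{n+1}$.

**Lemma 3.** *Group the summands as $N=V^+\oplus V^0\oplus V^-$. Assume that:*

- *$V^+$ is forward contracted and $V^-$ is backward contracted at every $n$;*
- *$V^0$ is forward contracted for $n\ge0$ and backward contracted for $n<0$;*
- *$\theta\le\frac{1-\lambda}{2}\,w_{n+1}/w_n$ for all $n$.*

*Let $q_n\in N_{x_n}$ be a sequence with finite defect $D=\sup_n|P_n(q_n)-q_{n+1}|/w_{n+1}$. Then there is a unique solution $v$ such that $|v_n-q_n|=O(w_n)$ and $v_0-q_0$ has zero $V^0$-component. It satisfies*
$$|v_n-q_n|\le\frac{2D}{1-\lambda}\,w_n .$$

*Proof.* Write $v=q+u$. The equation becomes $u_{n+1}=A_nu_n+R_n(u_n)$, where $R_n$ is $\theta$-Lipschitz and $|R_n(0)|\le Dw_{n+1}$.

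Consider the Banach space of sequences with norm $\sup_n|u_n|/w_n$. Define an operator $\mathcal T$ componentwise. Set the $V^0$-component of $(\mathcal Tu)_0$ to zero, and put
$$(\mathcal Tu)_{n+1}=A_nu_n+R_n(u_n)\qquad\text{in }V^+,\text{ and in }V^0\text{ for }n\ge0,$$
$$(\mathcal Tu)_{n}=A_n^{-1}\big(u_{n+1}-R_n(u_n)\big)\qquad\text{in }V^-,\text{ and in }V^0\text{ for }n<0.$$
The fixed points of $\mathcal T$ correspond exactly to the required solutions. We have $\|\mathcal T0\|\le D$, and $\mathcal T$ has Lipschitz constant at most $\lambda+\frac{1-\lambda}2$. Apply the contraction principle. ∎

## 4. The splitting over $K$

Fix a continuous invariant splitting $N_K=E\oplus F$ and constants $T\ge2$, $\lambda\in(0,1)$, $\gamma>0$. A *string* is an orbit segment $x,fx,\dots,f^\ell x$ in $K$, with $\ell\ge1$, that has weights satisfying
$$w_0=w_\ell=1,\qquad 0<w_k\le1,\qquad w_{k+1}/w_k\ge\gamma,$$
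for which $E$ is forward contracted and $F$ is backward contracted at each step.

**Lemma 4.** *There is a bound on the number of consecutive strings along an orbit.*

*Proof.* Consecutive strings together form a string. So if there is no bound, compactness gives strings $a_i$ whose two endpoints converge to the same point $y\in K$.

Use §3 with $\theta=(1-\lambda)\gamma/2$ and $Y=X$. Concatenate any bi-infinite sequence of the strings $a_i$ with $i\ge i_0$, omitting the last point of each. For large $i_0$ this is an itinerary with weights. We have $P_n(0)=0$ except at the junctions, where $w_{n+1}=1$. Thus the defect of $q=0$ tends to zero as $i_0\to\infty$. Lemma 3, with $V^0=0$, gives a unique solution with $|v_n|=O(w_n)$. Moreover $\sup_n|v_n|\to0$ as $i_0\to\infty$.

Over $\cdots a_ia_ia_i\cdots$ this solution is periodic, by uniqueness. It gives a periodic orbit $O_i$, and $d(y,O_i)\to0$. Since $y$ is not periodic, there are arbitrarily large $i,j$ with $O_i\ne O_j$.

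Now take the solution over $\cdots a_ia_ia_ja_j\cdots$. By (S2) and uniqueness, its orbit has $O_i$ in its $\alpha$-limit set and $O_j$ in its $\omega$-limit set. The same holds with $i$ and $j$ exchanged. So $O_i$ and $O_j$ lie in one chain recurrence class, contrary to $(*)$. ∎

In particular **$K$ is not hyperbolic**: $N_K$ is not the sum of a contracted and an expanded bundle. Otherwise, for large $T$, every orbit segment would be a string with all weights equal to $1$.

For a flow-invariant probability measure $\mu$ on $K$, subadditivity allows us to define
$$\chi(\mu,E)=\lim_{t\to\infty}\frac1t\int\log\|\psi_t|E\|\,d\mu=\inf_{t>0}\frac1t\int\log\|\psi_t|E\|\,d\mu .$$

**Lemma 5.** *If $N_K=E\oplus F$ is dominated and $\chi(\mu,E)<0$ for some $\mu$, then $E$ is contracted.*

*Proof.* Choose $T\ge2$ beyond the domination time, such that $f|K$ is minimal and $\phi=\log\|\psi_T|E\|$ has negative integral for $\mu$. Choose $\eta>0$ with $e^{3\eta}\le2$ and $\int(\phi+2\eta)\,d\mu<0$. Put $B=\max|\phi+2\eta|$.

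Suppose $E$ is not contracted. Then for some $x\in K$ the sums
$$S_n=\sum_{k=0}^{n-1}(\phi+2\eta)(f^kx)$$
are unbounded above. Indeed, otherwise every $x$ would have an $n$ with $\|\psi_{nT}|E_x\|<1$, and compactness would give contraction.

Call $m\ge0$ an *$L$-record* if $S_k\le S_m$ for all $0\le k\le m+L$.

*(a) For every $L$ there is $J(L)$ such that, for each $0$-record $n$, the interval $[n,n+J(L)]$ contains an $L$-record.*

By the ergodic theorem, the Birkhoff sums of $\phi+2\eta$ tend to $-\infty$ at some point. Moving to the last time at which they are maximal gives a point whose sums of positive length are all negative. So the open set of points whose first $L$ sums are negative is nonempty. By minimality, every $f$-orbit enters it within some fixed time $J(L)$.

Take $j\in[n,n+J(L)]$ with $f^jx$ in this set. A time that maximizes $S$ on $[n,j]$ is an $L$-record.

*(b) If $\eta L'\ge B(J(L)+1)$, then every $L'$-record $m$ starts a string that ends at an $L$-record.* The constants of the string are $\lambda=e^{-\eta}$ and $\gamma=\min e^{\phi}$.

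Let $n'$ be the first time with $S_{n'}>S_m$. It is a $0$-record, and $n'>m+L'$. By (a), take an $L$-record $n\in[n',n'+J(L)]$. For $m\le k<n'$ we have $S_k\le S_m$. For $n'\le k\le n$ we have
$$S_k-S_m\le B(J(L)+1)\le\eta(k-m).$$
Hence
$$S_k\le M_k:=\min\{S_m+\eta(k-m),\,S_n\}\qquad(m\le k\le n),$$
with equality at $k=m$ and $k=n$.

Put $w_k=e^{S_k-M_k}$. Then $w_k\le1$ and $w_m=w_n=1$. The increments of $M_k$ lie in $[0,\eta]$, so
$$e^{\phi(f^kx)+\eta}\le w_{k+1}/w_k\le e^{\phi(f^kx)+2\eta}.$$
The left inequality shows that $E$ is forward contracted. Domination gives $\|(\psi_T|F)^{-1}\|\le e^{-\phi-3\eta}$, so the right inequality shows that $F$ is backward contracted. This proves (b).

By (a), there are $L$-records for every $L$. Starting with a sufficiently large $L$ and applying (b) repeatedly gives any prescribed number of consecutive strings. This contradicts Lemma 4. ∎

**Proposition 6.** *There is a continuous invariant splitting $N_K=E^s\oplus E^c\oplus E^u$ such that $E^s$ is contracted, $E^u$ is expanded, $\dim E^c=1$, and $\frac1t\log\|\psi_t|E^c_x\|\to0$ uniformly as $t\to\pm\infty$.*

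*Proof.* By (G3), $K$ is a Hausdorff limit of periodic orbits $O_n$. Their periods tend to infinity. Pass to a subsequence along which the splittings in (W) have constant dimensions and the invariant probabilities on $O_n$ converge to a measure $\mu$.

The splittings extend continuously to $K$. Averaging the logarithm of the first product in (W) over $p\in O_n$ and passing to the limit gives $\int\log\|\psi_{T_0}|E^s\|\,d\mu<0$. By Lemma 5, $E^s$ is contracted. Lemmas 4 and 5 use only property $(*)$, which also holds for $-X$. So $E^u$ is expanded. Since $K$ is not hyperbolic, $\dim E^c=1$.

Suppose $\chi(\nu,E^c)<0$ for some invariant measure $\nu$. Domination gives $\chi(\nu,E^s\oplus E^c)<0$, and Lemma 5 makes $K$ hyperbolic. This is impossible. Reversing time excludes $\chi(\nu,E^c)>0$. Thus the additive cocycle $\log\|\psi_t|E^c\|$ has mean zero for every invariant measure, which implies the uniform convergence. ∎

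## 5. The dynamics along the center

### Constants

Let $\hat K$ be a minimal set of the flow induced by $\psi_t$ on the unit vectors of $E^c$. It projects onto $K$. Since $\hat K\cap(-\hat K)$ is compact and invariant, there are two cases.

- *Symmetric case:* $\hat K=-\hat K$ consists of all unit vectors of $E^c$.
- *Oriented case:* $\hat K$ has one vector over each point, and so defines a continuous invariant orientation of $E^c$.

By Proposition 6 we can choose $T\ge2$ and $\kappa>1$ such that the time-$T$ map $\hat f$ of $\hat K$ is minimal and
$$\|\psi_T|E^s\|\le\frac1{2\kappa},\qquad \|\psi_{-T}|E^u\|\le\frac1{2\kappa},\qquad\|\psi_{\pm T}|E^c\|\le\frac\kappa2 .$$

In the oriented case, choose a smooth vector field $Z$ such that $\pi Z$ has positive center component on $K$. Variation of constants gives, uniformly for $x\in K$,
$$P^{X+tZ}_{x,fx}(0)=t\zeta(x)+o(t),\qquad \zeta(x)=\int_0^T\psi_{T-s}\,\pi Z(\varphi_sx)\,ds. \tag{1}$$
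The center component $\zeta^c$ is positive, because $\psi_t$ preserves the splitting and the orientation.

Fix $0<\theta\le1/(4\kappa)$. In the oriented case require also that
$$4\theta\max|\zeta|<\min\zeta^c. \tag{2}$$
Section 3 now gives $r$ and $\rho$. Lemma 3 applies to every itinerary with $\lambda=\frac12$, and hence with the bound $4Dw_n$, in three ways:

| | $w_n$ | $V^+$ | $V^0$ | $V^-$ |
|---|---|---|---|---|
| (i) | $\kappa^{\lvert n\rvert}$ | $E^s$ | $E^c$ | $E^u$ |
| (ii) | $\kappa^{n}$ | $E^s\oplus E^c$ | $0$ | $E^u$ |
| (iii) | $\kappa^{-n}$ | $E^s$ | $0$ | $E^c\oplus E^u$ |

Finally, fix $0<\delta\le r/8$ so small that the following holds. Let $\|Y-X\|_{C^1}\le\delta$, $x\in K$, and $v\in N_x$ with $|v|\le8\delta$. If $s$ is the transit time of $P^Y_{x,fx}$ at $v$, then
$$\Big|\frac Ts-1\Big|\le\frac{\rho}{2T},\qquad d\big(\varphi^Y_{us}(\exp_xv),\varphi_{uT}(x)\big)\le\frac\rho3\quad(0\le u\le1). \tag{3}$$

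### Central solutions

Call a bi-infinite solution *central* if $|v_n|=O(\kappa^{|n|})$. This notion is invariant under shifts, and bounded solutions are central. Given $Y$ and an itinerary, put $\Delta=\sup_n|P_n(0)|$.

**Lemma 7.** *For each $c\in E^c_{x_0}$ there is a unique central solution with $v_0^c=c$. It depends continuously on $(Y,\mathbf x,c)$, for coordinatewise convergence of sequences. Every central solution satisfies*
$$|v_n|\le4(\Delta+|v_n^c|). \tag{4}$$
*The map $v_n^c\mapsto v^c_{n+1}$ defined by central solutions is a homeomorphism of lines with the same orientation as $A_n|E^c$.*

*Proof.* Apply Lemma 3 with weights (i) to $q_0=c$ and $q_n=0$ for $n\ne0$. The defect is at most $\Delta+|c|$. This gives existence, uniqueness, and the bound $|v_n|\le4(\Delta+|c|)\kappa^{|n|}$. The bound and uniqueness imply continuity. Shifting the index gives (4).

A central solution is determined continuously by either $v_n^c$ or $v_{n+1}^c$, and either can be prescribed. So $v_n^c\mapsto v_{n+1}^c$ is a homeomorphism. It differs from $A_n|E^c$ by a bounded map, so it has the same orientation. ∎

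**Lemma 8.** *If $(v_n)_{n\ge0}$ is a small $Y$-solution over a periodic itinerary, then the $\omega$-limit set of its orbit contains a periodic orbit of $Y$.*

*Proof.* Let $\ell$ be the period of the itinerary. Consider all limits of shifts of $v$ by multiples of $\ell$ tending to $+\infty$. They form a nonempty compact set of small central solutions, and the shift by $\ell$ maps this set onto itself.

By Lemma 7, the center coordinate at time $0$ embeds this set in a line, and the shift by $2\ell$ acts on it as an increasing bijection. It therefore fixes the largest element. That element is a small periodic solution, and (S1) and (S2) finish the proof. ∎

### A dichotomy

For $\xi\in\hat K$ over $x$ and $h\in\mathbb R$, let $v(\xi,h)$ be the central $X$-solution over $(f^nx)$ with $v_0^c=h\xi$. Define $g_\xi(h)$ by $v_1^c=g_\xi(h)\,\hat f\xi$. Each $g_\xi$ is an increasing homeomorphism of $\mathbb R$ fixing $0$. Thus
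$$g(\xi,h)=(\hat f\xi,g_\xi(h))$$
defines a homeomorphism of $\hat K\times[0,\infty)$. We give this space the maximum metric and call $h$ the *height*. The next lemma is a form of [C2, Proposition 2.5].

**Lemma 9.** *At least one of the following holds.*

**(A)** *There is $\varepsilon>0$ such that all $\varepsilon$-chains of $g$ starting at height $0$ stay below height $\delta$, or all $\varepsilon$-chains ending at height $0$ stay below height $\delta$.*

**(B)** *Some chain transitive set $\Gamma\subset\hat K\times[0,\delta]$ of $g$ contains a whole fiber $\{\xi\}\times[0,\delta]$.*

*Proof.* Suppose (A) fails, and fix $\varepsilon>0$. There is an $\varepsilon$-chain $(\xi_k,h_k)_{0\le k\le m}$ with $h_0=0$ whose height is at least $\delta$ exactly at $k=m$. There is also an $\varepsilon$-chain $(\xi_k,h_k)_{n\le k\le \ell}$ with $h_\ell=0$ whose height is at least $\delta$ exactly at $k=n$. By minimality, join $\xi_m$ to $\xi_n$ by an $\varepsilon$-chain $(\xi_k)_{m\le k\le n}$ of $\hat f$, choosing the indices accordingly.

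For $a\ge0$ define $s_0=a$ and $s_{k+1}=g_{\xi_k}(s_k)$. Let $a^*$ be the largest $a$ for which $s_k\le\delta$ for all $k\in[m,n]$. At $a=a^*$ we have $s_j=\delta$ for some $j\in[m,n]$.

For $0\le a\le a^*$, assign to $\xi_k$ the height
$$s_k\quad\text{if }m\le k\le n,\qquad\quad\min(s_k,h_k)\quad\text{if }k\le m\text{ or }k\ge n.$$
The two formulas agree at $m$ and $n$. Increasing maps commute with minima, so this is an $\varepsilon$-chain. It lies in $\hat K\times[0,\delta]$ and begins and ends at height $0$. As $a$ varies, these chains pass through every point of $\{\xi_j\}\times[0,\delta]$.

Join finitely many of them by chains at height $0$. This gives a periodic $\varepsilon$-chain in $\hat K\times[0,\delta]$ that contains an $\varepsilon$-dense subset of a fiber. A Hausdorff limit as $\varepsilon\to0$ gives (B). ∎

It remains to exclude both alternatives.

## 6. Alternative (B) is impossible

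Assume (B). For $(\xi,h)\in\Gamma$, inequality (4) with $\Delta=0$ shows that $v(\xi,h)$ is bounded by $4\delta$. It is therefore small. Let $\Lambda$ be the union of the $X$-orbits of these solutions.

By (S1) and continuity, $\Lambda$ is compact, and chains in $\Gamma$ give chains in $\Lambda$. So $\Lambda$ is chain transitive. It contains $K$, because $\Gamma$ has a point at height $0$. By (3), it lies within $\rho/3$ of $K$.

Let $\{\xi\}\times[0,\delta]\subset\Gamma$, with $\xi$ over $x$, and put $z=v(\xi,\delta/2)$. By (G3), there is a periodic orbit $O$ within $\rho$ of $K$ that crosses the section at $x$ at a point $p=\exp_xp_0$ with
$$d(p,x)\le\rho,\qquad \beta:=|p_0-z_0|<\delta/50 .$$
We construct orbits from $O$ to $\Lambda$ and from $\Lambda$ to $O$.

**From $O$ to $\Lambda$.** Put $y_n=f^nx$ for $n\ge0$. For $n<0$, choose $y_n\in K$ within $\rho$ of $f^np$. By (S3), $(y_n)$ is an itinerary, and $O$ gives a solution $(p_n)_{n\le0}$ with $|p_n|\le r/2$.

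Apply Lemma 3 with weights (ii) to the sequence equal to $p_n$ for $n<0$ and to $z_n$ for $n\ge0$. Its defect is $\beta$. We obtain a solution $v$ over $(y_n)$ with
$$|v_n-p_n|\le4\beta\kappa^n\quad(n<0),\qquad |v_n-z_n|\le4\beta\kappa^n\quad(n\ge0).$$

Next work over $(f^nx)$. Apply Lemma 3 with weights (iii) to the sequence equal to $z_n$ for $n<0$ and to $v_n$ for $n\ge0$. Its defect is at most $4\beta$. We obtain a solution $z'$ with
$$|z'_n-z_n|\le16\beta\kappa^{-n}\quad(n<0),\qquad|z_n'-v_n|\le16\beta\kappa^{-n}\quad(n\ge0).$$

These bounds show that $z'$ is central and that $|z_0'-z_0|\le20\beta<\delta/2$. Hence $z'=v(\xi,h)$ for some $h\in[0,\delta]$. In particular $|z_n'|\le4\delta$, and the points of $z'$ lie in $\Lambda$.

It follows that $v$ is small. Its orbit is asymptotic to $O$ in the past and to $\Lambda$ in the future.

**From $\Lambda$ to $O$.** Exchange past and future, using an itinerary that follows $x$ for $n\le0$ and $p$ for $n>0$. Apply weights (iii) to the sequence equal to $z_n$ for $n<0$ and to $p_n$ for $n\ge0$. This gives a solution $v$ that is forward asymptotic to $(p_n)$, with $|v_0-z_0|\le5\beta$.

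Then apply weights (ii), over $(f^nx)$, to the sequence equal to $v_n$ for $n<0$ and to $z_n$ for $n\ge0$. This gives a central solution $z'$ that is backward asymptotic to $v$, with $|z_0'-z_0|\le20\beta$. As before, the points of $z'$ lie in $\Lambda$ and $v$ is small.

Thus $O$ and $K$ lie in the same chain recurrence class, contrary to $(*)$.

## 7. Alternative (A) is impossible

Assume (A). We first obtain shadowing for a nearby field.

**Lemma 10.** *There are $Y\in\mathcal R$ with $\|Y-X\|_{C^1}\le\delta$ and $\sigma>0$ such that every $\sigma$-itinerary has a $Y$-solution with $|v_n|\le8\delta$ for all $n$.*

*Proof.* Let $\varepsilon$ be given by (A). Given a $\sigma$-itinerary, choose $\xi_0\in\hat K$ over $x_0$ and define $\xi_n$ for all $n$ by $\xi_{n+1}=A_n\xi_n/|A_n\xi_n|$. For a central $Y$-solution write $v_n^c=h_n\xi_n$.

As $\sigma\to0$, the $\sigma$-itineraries accumulate only on $f$-orbits. By compactness and the continuity in Lemma 7, the following therefore hold for all $Y$ close enough to $X$ and all small enough $\sigma$. We have $\Delta\le\delta$, the sequence $(\xi_n)$ is an $\varepsilon$-chain in $\hat K$, and
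$$|h_{n+1}-g_{\xi_n}(h_n)|<\varepsilon\qquad\text{whenever }|h_n|\le\delta\text{ or }|h_{n+1}|\le\delta. \tag{5}$$

Suppose first that $\varepsilon$-chains *starting* at height $0$ stay below $\delta$. Fix $m$ and take the central solution with $h_m=0$. We show by induction that $|h_n|<\delta$ for all $n\ge m$, for a suitable choice of $Y$ and $\sigma$. Assume $|h_k|<\delta$ for $m\le k\le n$.

*Upper bound.* Each $g_\xi$ is increasing and fixes $0$. So (5) shows that
$$\big(\xi_k,\max(h_k,0)\big)_{m\le k\le n+1}$$
is an $\varepsilon$-chain starting at height $0$. Hence $h_{n+1}<\delta$.

*Lower bound in the symmetric case.* Take $Y=X$. The same argument applied to $(-\xi_k,-h_k)$ gives $h_{n+1}>-\delta$.

*Lower bound in the oriented case.* Take $Y=X+tZ$ with $t>0$ small. By (1) and (2),
$$\min P^Y_{x,y}(0)^c>4\theta\max|P^Y_{x,y}(0)|, \tag{6}$$
where both extrema are over $x\in K$ and $y=fx$. This inequality is strict. It persists when we replace $Y$ by a sufficiently close element of $\mathcal R$ and allow all pairs $x,y\in K$ with $d(fx,y)\le\sigma$, for $\sigma$ small enough. Such an element exists because $\mathcal R$ is dense near $X$. These choices do not depend on the itinerary or on $m$.

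If a central solution has $h_k=0$, then $(A_kv_k)^c=0$, and $|v_k|\le4\Delta$ by (4). Hence
$$h_{k+1}\ge P_k(0)^c-4\theta\Delta>0$$
by (6). The map $h_k\mapsto h_{k+1}$ is increasing, so it preserves $[0,\infty)$. Our solution starts with $h_m=0$, and therefore $h_{n+1}\ge0$.

This completes the induction. By (4), $|v_n|\le8\delta$ for all $n\ge m$. Letting $m\to-\infty$ along a subsequence gives the required solution.

Suppose instead that $\varepsilon$-chains *ending* at height $0$ stay below $\delta$. Run the same induction backward from $h_m=0$. In the oriented case take $t<0$. Then $h_k=0$ implies $h_{k+1}<0$, so $h_{k+1}\ge0$ implies $h_k>0$. Finally let $m\to+\infty$. ∎

**A periodic orbit of $Y$ follows an orbit of $K$.** Fix $Y$ and $\sigma$ as in Lemma 10, and fix $x\in K$. Choose times $\ell_k\to\infty$ with $d(f^{\ell_k}x,x)\le\sigma$. Let $b_k$ be the block $(x,fx,\dots,f^{\ell_k-1}x)$, and put $a=b_1$. Then
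$$\cdots a\,a\,a\;b_1\;a\;b_2\;a^2\;b_3\;a^3\cdots$$
is a $\sigma$-itinerary. Take a solution given by Lemma 10, and let $\Omega$ be the $\omega$-limit set of its $Y$-orbit.

Apply (S2) at the beginnings of the blocks $a^k$. This gives a small forward solution over $aaa\cdots$ with points in $\Omega$. By Lemma 8, $\Omega$ contains a periodic orbit. Since $\Omega$ is chain transitive and $Y$ satisfies $(*)$, **$\Omega$ is a single periodic orbit.**

Now apply (S2) at the beginnings of the blocks $b_k$. This gives a $Y$-solution over the true orbit $(f^nx)_{n\ge0}$, bounded by $8\delta$, whose points $p_n$ all lie on $\Omega$.

**This forces a periodic orbit in $K$.** Write $p_n=\varphi^Y_{s_n}(p_0)$, where $s_0=0$ and the differences $s_{n+1}-s_n$ are the transit times. Let $\tau$ be the piecewise affine function with $\tau(s_n)=nT$. By (3), its slopes are within $\rho/(2T)$ of $1$, and
$$d\big(\varphi^Y_t(p_0),\varphi_{\tau(t)}(x)\big)\le\rho/3\qquad(t\ge0).$$

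Choose a rational multiple $T'$ of the period of $\Omega$, so close to $T$ that all the gaps $\tau((j+1)T')-\tau(jT')$ are within $\rho$ of $T$. Put
$$z_j=\varphi_{\tau(jT')}(x)\in K\qquad(j\ge0).$$
The sequence $\varphi^Y_{jT'}(p_0)$ is periodic in $j$, say with period $\ell$. Hence the periodic sequence $y_j=z_{j\bmod \ell}$ satisfies $d(z_j,y_j)\le2\rho/3$.

By (S3), the forward $X$-orbit of $x$ gives a small $X$-solution over the periodic itinerary $(y_j)$. By Lemma 8, $\omega(x)=K$ contains a periodic orbit of $X$. This contradicts the choice of $K$.

Both alternatives of Lemma 9 are impossible. This proves Theorem 2, and with it Theorem 1. ∎

## References

[BC] C. Bonatti, S. Crovisier, *Récurrence et généricité*, Invent. Math. 158 (2004), 33–104.

[BGW] C. Bonatti, S. Gan, L. Wen, *On the existence of non-trivial homoclinic classes*, Ergodic Theory Dynam. Systems 27 (2007), 1473–1508.

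[C1] S. Crovisier, *Periodic orbits and chain-transitive sets of $C^1$-diffeomorphisms*, Publ. Math. IHÉS 104 (2006), 87–141.

[C2] S. Crovisier, *Birth of homoclinic intersections: a model for the central dynamics of partially hyperbolic systems*, Ann. of Math. 172 (2010), 1641–1677.

[C3] S. Crovisier, *Perturbation de la dynamique de difféomorphismes en topologie $C^1$*, arXiv:0912.2896.

[G] S. Gan, *A generalized shadowing lemma*, Discrete Contin. Dyn. Syst. 8 (2002), 627–632.

[GS] S. Gan, Y. Shi, *$C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle*, arXiv:2004.06855.

[GY] S. Gan, D. Yang, *Morse–Smale systems and horseshoes for three dimensional singular flows*, Ann. Sci. Éc. Norm. Supér. 51 (2018), 39–112; arXiv:1302.0946.

[GYZ] S. Gan, J. Yang, R. Zheng, *Lyapunov stable chain recurrence classes for singular flows*, arXiv:2202.09742.

[PS] E. Pujals, M. Sambarino, *Homoclinic tangencies and hyperbolicity for surface diffeomorphisms*, Ann. of Math. 151 (2000), 961–1023.

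[SW] Y. Shi, X. Wang, *$C^r$-chain closing lemma for certain partially hyperbolic diffeomorphisms*, arXiv:2210.15896.

[W1] L. Wen, *Homoclinic tangencies and dominated splittings*, Nonlinearity 15 (2002), 1445–1469.

[W2] L. Wen, *Generic diffeomorphisms away from homoclinic tangencies and heterodimensional cycles*, Bull. Braz. Math. Soc. 35 (2004), 419–452.

[W3] L. Wen, *The selecting lemma of Liao*, Discrete Contin. Dyn. Syst. 20 (2008), 159–175.

[XZ] Q. Xiao, Z. Zheng, *$C^1$ weak Palis conjecture for nonsingular flows*, arXiv:1507.07781.
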